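\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\vp}{\varphi}
\newcommand{\czf}{\mathsf{CZF}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\zfm}{\mathsf{ZFC}_M}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\rdc}{\mathsf{RDC}}
\newcommand{\pax}{\mathsf{PAx}}
\newcommand{\rea}{\mathsf{REA}}
\newcommand{\wlpo}{\mathsf{WLPO}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\pswi}{\Pi\Sigma\W\I}
\newcommand{\hy}{\text{-}}
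\newcommand{\fo}{\Vdash}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\ty}[1]{\|{#1}\|}
\newcommand{\bv}[1]{[\![{#1}]\!]}
\newcommand{\ir}{\mathbf{i_r}}
\DeclareMathOperator{\El}{El}

\title[Choice principles and the arithmetic of $\izf$]{Aczel's choice principles and the arithmetic of intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\izf$ proves no new arithmetic sentences, and indeed no new $\Pi^1_1$ sentences, when one adds relativized dependent choice, the presentation axiom, the regular extension axiom, and the assertion that every $\pswi$-set is a base. No restriction is placed on the sets from which the choices are made. A sentence of finite type arithmetic is provable in the extended theory exactly when $\izf$ proves that its formulae-as-types translation is inhabited. The proof uses generic realizability over a classical copy of set recursion, in which a computation can fail without diverging. In contrast, Aczel's $\Pi\Sigma$ presentation axiom is not arithmetically conservative over $\izf$.
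\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which of the choice principles coming from Aczel's type-theoretic interpretation \cite{A78,A82,A86} can be added to $\izf$ (Intuitionistic Zermelo-Fraenkel set theory) without changing its arithmetic. Let
\[ \izf^+=\izf+\rdc+\pax+\pswi\hy\ac . \]
Here $\rdc$ is relativized dependent choice, $\pax$ is the presentation axiom, and $\pswi\hy\ac$ provides a choice function for every family of inhabited sets indexed by a dependent type. This theory also proves the regular extension axiom $\rea$. We obtain three results.
\begin{enumerate}[\quad(1)]
\item $\izf^+$ is conservative over $\izf$ for all arithmetic sentences, and more generally for all $\Pi^1_1$ sentences (Theorem \ref{main}).
\item A sentence of finite type arithmetic is provable in $\izf^+$ if and only if $\izf$ proves that the corresponding type is inhabited (Corollary \ref{exact}).
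\item The remaining principle, $\Pi\Sigma\hy\pax$, is not conservative over $\izf$ for arithmetic sentences, and neither are its variants with $\W$ and $\I$ (Theorem \ref{negative}).
\end{enumerate}

The model for (1) is Goodman's theorem \cite{Go78} that finite type arithmetic with choice is conservative over Heyting arithmetic. Beeson \cite{B79} factored its proof into realizability and forcing. Friedman and \v{S}\v{c}edrov \cite{FS84} proved the corresponding result over $\izf$ for countable and dependent choice in finite types (see also \cite[XV.2]{B85}). Frittaion and Rathjen \cite{FR21} realized choice in all finite types over $\czf$ and $\izf$, deduced $\Pi^0_2$ conservativity, and pointed out that forcing extends this to all of arithmetic. They closed by asking whether $\Pi\Sigma\hy\ac$ and $\Pi\Sigma\W\hy\ac$ can be realized without choice in the background theory.

The closest earlier work is Frittaion's \cite{F23}. He proves arithmetic conservativity for \emph{limited} forms of choice and dependent choice, in which the chosen objects must also belong to a dependent type; for $\W$-types his base theory includes $\rea$. He notes that the interpretation does not appear to validate Aczel's unrestricted axioms. Over $\czf$ those axioms can be reached through type theory or through Rathjen's formulae-as-classes interpretation \cite{R06a}; for conservation results concerning $\czf$ and related theories see Gordeev \cite{Gor88} and Chen \cite{C10}. Over $\izf$, the $\Pi^0_2$ case of (1) follows from Friedman \cite{F78}, because $\izf^+$ is contained in $\zfc$. For arbitrary arithmetic sentences we know of no earlier proof, even with unrestricted countable choice as the only new axiom.

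The difficulty is that a generic realizer, in the sense of McCarty \cite{M84}, does not compute witnesses for unbounded existential quantifiers. To realize unrestricted choice one has to select these witnesses in the background. That is easy in $\zfc$, but a classical background normally loses track of intuitionistic arithmetic. We therefore start in $\izf$ with a partial combinatory algebra $A$ of set recursive operations, and realize $\izf^+$ over a \emph{classical copy} $M$ of $A$ which shares its coherent properties. A computation in $M$ can be well-founded and yet have no value. We let such a computation realize everything. A Boolean-valued model then shows that a computation which is provably well-founded in $M$ does have a value in $A$. Choice is used only inside an inner model of that Boolean-valued model, so none is assumed in the background.

Several ingredients are borrowed. The algebra $A$ is a variant of Normann's set recursion \cite{N78}, extended by type constructors as in \cite{R06a}. Realizability with failure as a computational effect is studied in \cite{CMT21,CGKM25}. Our treatment of $\rdc$ and $\pax$ follows \cite{M84,R06b,DR19} and Aczel's injective presentations \cite{A82}, although failure makes a new argument necessary (Lemma \ref{test}). The Boolean-valued model combines the ideas behind Friedman's translation \cite{F78} and Barr's theorem \cite{Ba74}. The link between intuitionistic arithmetic theorems and well-foundedness appears in \cite{FS85}, and Berardi \cite{Be15} has shown that classical and intuitionistic higher order arithmetic prove the same primitive recursive relations to be inductively well-founded.

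\section{The theory $\izf$ and choice for dependent types}

$\izf$ is formulated in intuitionistic logic with equality. Its axioms are extensionality, pairing, union, infinity, powerset, and the schemes of set induction, separation and collection, as listed in \cite{FR21}. Inductive definitions of classes are available in it \cite{A86}.

For a function $F$ with domain $X$, let $\Pi(X,F)$ and $\Sigma(X,F)$ be the product and the disjoint union of the sets $F(x)$. Let $\I(x,y)=\{z\in\{0\}\colon x=y\}$. Let $\W(X,F)$ be the least class containing $\pair{x,f}$ whenever $x\in X$ and $f$ maps $F(x)$ into the class. An element of $\W(X,F)$ is determined by the set of its finite labelled paths. So $\W(X,F)$ injects into a powerset and is a set in $\izf$.

\begin{definition}
The \emph{$\pswi$-sets} form the least class $\mathcal C$ that contains $\omega$ and each $n\in\omega$, contains $\Pi(X,F)$, $\Sigma(X,F)$ and $\W(X,F)$ whenever $X\in\mathcal C$ and $F\colon X\to\mathcal C$, and contains $\I(x,y)$ whenever $x,y\in X\in\mathcal C$. The classes $\Pi\Sigma$, $\Pi\Sigma\I$ and $\Pi\Sigma\W$ are obtained by omitting clauses.

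A set $X$ is a \emph{base} if every relation with domain $X$ includes a function with domain $X$. We consider the following principles.
\begin{itemize}
\item $\pax$: every set is an image of a base.
\item $\mathcal C\hy\ac$: every set in $\mathcal C$ is a base.
\item $\mathcal C\hy\pax$: $\mathcal C\hy\ac$ holds and every set is an image of a set in $\mathcal C$.
\item $\rdc$: if $\psi(x_0)$ and $\forall x\,(\psi(x)\imp\exists y\,(\psi(y)\land\theta(x,y)))$, then there is a function $f$ on $\omega$ with $f(0)=x_0$ such that $\psi(f(n))\land\theta(f(n),f(n+1))$ for all $n$.
\item $\rea$: every set is included in a regular set. A transitive set $Z$ is \emph{regular} if, for every $a\in Z$ and every relation $R\subseteq a\times Z$ with domain $a$, there is $b\in Z$ such that $R\cap(a\times b)$ has domain $a$ and range $b$.
\end{itemize}
\end{definition}

The following argument is standard (cf.\ \cite{A86}).

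\begin{lemma}\label{rea}
$\izf+\pax$ proves $\rea$.
\end{lemma}
\begin{proof}
Let $x$ be transitive. By collection there is a set $\mathcal B$ of bases such that every element of $x$ is an image of one of them. On $W=\W(\mathcal B,\mathrm{id})$ define $h(\pair{B,f})=\{h(f(u))\colon u\in B\}$. The range $Z$ of $h$ is transitive. If $B\in\mathcal B$, every map $B\to Z$ lifts along $h$, and so its range belongs to $Z$. Set induction now gives $x\subseteq Z$. Finally, let $a\in Z$ and let $R\subseteq a\times Z$ have domain $a$. Take a surjection $\pi\colon B\to a$ with $B\in\mathcal B$, and choose $g\colon B\to Z$ with $\pair{\pi(u),g(u)}\in R$. The range of $g$ is the required $b$.
\end{proof}

The finite types are $F_0=\omega$ and $F_{\sigma\tau}=F_\sigma\to F_\tau$. Terms of \emph{finite type arithmetic} are built from typed variables by $0$, successor, $+$, $\cdot$ and application. Atomic formulae are $s=t$ and $t\in S$, where $s,t$ have type $0$ and $S$ is a \emph{set parameter}, standing for an arbitrary subset of $\omega$. Formulae are built with $\land$, $\imp$, $\forall x^\sigma$ and $\exists x^\sigma$. As usual, $\bot$ is $0=1$, and $\lor$ is expressed by a number quantifier. A formula is \emph{arithmetic} if all its typed variables have type $0$. A \emph{$\Pi^1_1$ sentence} has the form $\forall\vec S\subseteq\omega\,\vp$ with $\vp$ arithmetic.

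\begin{definition}[Formulae as types]
Given values for the free variables of $\vp$, define the set $\ty\vp$ by
\begin{align*}
\ty{s=t}&=\I(s,t), & \ty{t\in S}&=\{z\in\{0\}\colon t\in S\},\\
\ty{\vp\land\psi}&=\ty\vp\times\ty\psi, & \ty{\vp\imp\psi}&=\ty\vp\to\ty\psi,\\
\ty{\exists x^\sigma\vp}&=\textstyle\sum_{x\in F_\sigma}\ty{\vp(x)}, & \ty{\forall x^\sigma\vp}&=\textstyle\prod_{x\in F_\sigma}\ty{\vp(x)}.
\end{align*}
\end{definition}

\section{A partial combinatory algebra of sets}\label{sec pca}

Fix a formula $\vp$ of finite type arithmetic whose only free variables are set parameters $\vec S$. In this section and the next, definitions in $\izf$ may mention $\vec S$, and proofs may assume $\vec S\subseteq\omega$.

We also fix finitely many definable sets, called \emph{constants}, and finitely many definable partial class functions $G_i$ of arities $r_i\geq1$, called \emph{basic operations}. The constants include $0$, $1$, $\omega$ and $\vec S$. The basic operations include
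\[ \mb k\colon(x,y)\mapsto x,\qquad \mb s\colon(x,y)\mapsto\pair{0,\pair{x,y}},\qquad \mb{lam}\colon x\mapsto\pair{1,x}, \]
pairing $\mb p$ with its projections $\mb{p_0},\mb{p_1}$, successor, predecessor and definition by cases $\mb d$ on $\omega$, evaluation $(f,x)\mapsto f(x)$, the operations $\Pi,\Sigma,\W,\I$, and the formation $(X,Y)\mapsto X\times\{Y\}$ of constant families. Finitely many more constants and operations, depending only on $\vp$, are specified in Sections \ref{sec types} and \ref{sec cons}. None of them refers to the application relation defined below. Some are \emph{checks}: the check $\mb{chk}_R$ of a formula $R(\vec x)$ has domain $\{\vec x\colon R(\vec x)\}$ and constant value $0$.

\begin{definition}[$\izf$]\label{app}
The relation $ab\simeq v$ between sets is inductively defined as follows.
\begin{enumerate}[(i)]
\item If $a=\pair{0,\pair{x,y}}$, $xb\simeq u$, $yb\simeq u'$ and $uu'\simeq v$, then $ab\simeq v$.
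\item If $a=\pair{1,x}$, $f$ is a function with domain $x$, and $bz\simeq f(z)$ for all $z\in x$, then $ab\simeq f$.
\item Let $a=\pair{2,\pair{i,\vec x}}$, where $\vec x$ is a finite list. If the list $(\vec x,b)$ is shorter than $r_i$, then $ab\simeq\pair{2,\pair{i,(\vec x,b)}}$. If it lies in the domain of $G_i$, then $ab\simeq G_i(\vec x,b)$.
\end{enumerate}
A \emph{call} is a pair $(a,b)$. It \emph{converges} if $ab\simeq v$ for some $v$. It is \emph{legal} if $a$ has the form in (i) or (ii), or if (iii) gives it a value. If $a=\pair{0,\pair{x,y}}$, its \emph{premises} are $(x,b)$, $(y,b)$, and any $(u,u')$ with $xb\simeq u$ and $yb\simeq u'$. If $a=\pair{1,x}$, they are the calls $(b,z)$ with $z\in x$. There are no other premises.
\end{definition}

\begin{lemma}[$\izf$]\label{conv}
Application is single-valued. A call converges if and only if it is legal and all its premises converge.
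\end{lemma}
\begin{proof}
The first claim follows by induction on Definition \ref{app}. The second is then read off from the three clauses, using replacement to form $f$ in (ii).
\end{proof}

The \emph{combinator} of $G_i$ is $\pair{2,\pair{i,\emptyset}}$, and we denote it by the name of the operation. Let $A_0$ be the least transitive set containing the constants and combinators. Let $A_{n+1}$ be the least transitive set that includes $A_n$ and contains the values of all convergent calls in $A_n\times A_n$. Then $A=\bigcup_nA_n$ is a set, and a partial combinatory algebra with combinators $\mb k,\mb s$. It is closed under the basic operations, and the premises of a call in $A\times A$ are again in $A\times A$.

\begin{notation}
Write $x\lhd y$ if $x$ belongs to the transitive closure of $y$. $\izf$ proves induction along $\lhd$.
\end{notation}

\section{A classical copy of the algebra}

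Take a relation symbol for every set-theoretic formula $R(\vec x)$. In this relational language, a \emph{coherent sentence} has the form
\[ \forall\vec x\,(C\imp\exists\vec y\,C_1\lor\dots\lor\exists\vec y\,C_m), \]
where $m\geq0$ and $C,C_1,\dots,C_m$ are finite conjunctions of atomic formulae, equations included. We call it \emph{valid} if $\izf$ proves it when the displayed quantifiers are restricted to $A$ and each symbol is read as its formula.

\begin{definition}
The theory $\zfm$ is classical $\zfc$ with constants for a set $M$ and for relations $R^M$ on $M$, together with the following axioms:
\begin{itemize}
\item for each valid coherent sentence, the statement that it holds in $M$;
\item $\lhd^M$ is well-founded.
\end{itemize}
\end{definition}

\begin{notation}
We write $[R(\vec a)]$ for $R^M(\vec a)$. The formula in brackets is treated as atomic, whatever its complexity. For example, $[\forall x\in X\,R(x)]$ implies $[R(a)]$ for every $a\in M$ with $[a\in X]$, but the converse is not available.
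\end{notation}

Every definable element of $A$ has a unique counterpart in $M$, for which we keep the same symbol. Successor in $M$ generates distinct numerals $\bar n$. If $[a\in\omega]$, then $a$ is $0$ or the successor of some $b\lhd^Ma$ with $[b\in\omega]$. By well-foundedness, $[a\in\omega]$ holds exactly when $a$ is a numeral.

Application, legality and premises in $M$ always refer to the relations $R^M$ for the corresponding formulae $R$. The descriptions in Definition \ref{app} of legal calls and of their premises are coherent, and so they hold in $M$. The same is true of single-valuedness, of clauses (i) and (iii), and of the inversions of all three clauses. Clause (ii) itself is not coherent.

\begin{definition}[$\zfm$]
The set of \emph{safe} calls is the least subset of $M\times M$ that contains every legal call all of whose premises it contains.
\end{definition}

A safe call need not have a value in $M$. Nevertheless, a proof of safety yields a value in $A$. To see this we use Grayson's theorem \cite{Gr79}: provably in $\izf$, for any complete Heyting algebra $H$, each theorem of $\izf$ has value $1$ in the Heyting-valued universe $V^H$. In $V^H$, number quantifiers are evaluated as meets and joins over $\omega$, and the $k$-ary relations on the natural numbers are given by the maps $\omega^k\to H$.

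\begin{theorem}[Transfer]\label{transfer}
Let $c$ be a definable element of $A$. If $\zfm$ proves that $(c,0)$ is safe, then $\izf$ proves that $(c,0)$ converges.
\end{theorem}
\begin{proof}
Work in $\izf$. For calls in $A\times A$, write $d'\preceq d$ if $d'$ is reached from $d$ by passing to a premise finitely often, possibly zero times. A \emph{condition} is a pair $p=(d_p,\sigma_p)$, where $d_p\preceq(c,0)$ and $\sigma_p$ is a finite sequence from $A$. Put $q\leq p$ if $d_q\preceq d_p$ and $\sigma_q$ extends $\sigma_p$. By Lemma \ref{conv},
\[ D=\{p\colon d_p\text{ converges}\} \]
is downward closed. For a downward closed set $Y$, let
\[ Y^\perp=\{p\colon\forall q\leq p\,(q\in Y\imp q\in D)\}. \]
The operation $Y\mapsto Y^{\perp\perp}$ is a closure operator preserving finite intersections. Its fixed points form a complete Boolean algebra $\mathbb B$ with least element $D$. Meets and implications in $\mathbb B$ are those of downward closed sets, and joins are closures of unions. Thus $V^{\mathbb B}$ satisfies classical $\mathsf{ZF}$. Since membership in $D$ depends only on the call, we have:
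\begin{quote}
$(*)$ If every $q\leq p$ can be moved into $Y$ by extending $\sigma_q$ alone, then $p\in Y^{\perp\perp}$.
\end{quote}

Define relations on the natural numbers of $V^{\mathbb B}$ by
\begin{align*}
\bv{R(n_1,\dots,n_k)}&=\{p\colon R(\sigma_p(n_1),\dots,\sigma_p(n_k))\}^{\perp\perp},\\
\bv{Q(m,n)}&=\{p\colon d_p\preceq(\sigma_p(m),\sigma_p(n))\}^{\perp\perp},
\end{align*}
where the displayed entries of $\sigma_p$ are required to exist. We call the sets in braces \emph{generators}. To verify a coherent sentence it suffices to consider conditions $p$ that lie in the generators of its hypotheses. By $(*)$ we may also assume that $\sigma_p$ is defined at all the numbers concerned.

\emph{Valid coherent sentences have value $1$}, equality being read as the relation given by the formula $x=y$. Indeed, for $p$ as above, validity supplies a disjunct and witnesses for it in $A$. These can be appended to $\sigma_q$ for any $q\leq p$, and $(*)$ applies. In particular, equality is a congruence for the relations $R$. It is clearly one for $Q$ too.

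\emph{The relation $\lhd$ is well-founded with value $1$.} Let $Y$ be a $\mathbb B$-valued subset of $\omega$, and let
\[ p\in\bv{\forall n\,(\forall m\,(m\lhd n\imp m\in Y)\imp n\in Y)}. \]
We show by $\lhd$-induction on $x\in A$ that $q\in\bv{n\in Y}$ whenever $q\leq p$ and $\sigma_q(n)=x$. For each $m$, every $r\leq q$ in the generator of $\bv{m\lhd n}$ lies in $\bv{m\in Y}$ by the induction hypothesis. Hence $q\in\bv{\forall m\,(m\lhd n\imp m\in Y)}$, and so $q\in\bv{n\in Y}$. Now $(*)$ gives $p\in\bv{\forall n\,(n\in Y)}$.

\emph{With value $1$, $Q$ contains $(c,0)$, and every legal call in $Q$ has a premise in $Q$.} The first part follows from $(*)$. For the second, suppose that $e=(\sigma_p(m),\sigma_p(n))$ is legal and $d_p\preceq e$. Let $Y$ be the set of $r\leq p$ such that $d_r\preceq e'$ for some premise $e'$ of $e$ whose components occur in $\sigma_r$. We need $p\in Y^{\perp\perp}$. So let $q\leq p$ be in $Y^\perp$, and consider a chain witnessing $d_q\preceq e$.
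\begin{itemize}
\item If the chain has positive length, then $d_q\preceq e'$ for some premise $e'$ of $e$. Appending the components of $e'$ to $\sigma_q$ gives a condition in $Y$ below $q$. That condition is in $D$, and hence so is $q$.
\item Otherwise $d_q=e$. For each premise $e'$ of $e$, replace $d_q$ by $e'$ and append its components to $\sigma_q$. The result is in $Y$ and below $q$, so $e'$ converges. Since $e$ is legal, it converges by Lemma \ref{conv}. Again $q\in D$.
\end{itemize}

Now argue classically inside $V^{\mathbb B}$. Let $M$ be the quotient of $\omega$ by the congruence. Code $Q$, equality, and the finitely many relations needed for the given proof by one set $z\subseteq\omega$. The inner model $L[z]$ contains this structure and satisfies the axioms of $\zfm$ used in the proof. So $(c,0)$ is safe in $L[z]$. But the complement of $Q$ belongs to $L[z]$, is closed under the rule defining safety, and omits $(c,0)$. This is a contradiction.

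Thus $\bot$ has value $1$. In other words, every condition is in $D$, and $(c,0)$ converges.
\end{proof}

\section{Realizability with failure and soundness for $\izf$}

We now work in $\zfm$. \emph{Terms} are built by application from variables and elements of $M$. A \emph{closed term} is a fixed expression built from constants and combinators only. The value of a term without variables, if there is one, is computed by application in $M$. Elements of $M$ are safe terms. A term $st$ is \emph{safe} if $s$ and $t$ are safe and, in case they have values $a$ and $b$, the call $(a,b)$ is safe. A term \emph{fails} if it is safe and has no value.

\begin{notation}
Write $s\equiv t$ if $s$ is safe exactly when $t$ is, and the two have the same value or both have none. Write $a_i$ for $\mb{p_i}a$.
\end{notation}

\begin{lemma}[Abstraction and recursion]\label{abs}
For every term $t$ there are terms $\lambda x.t$ and $r$ with the following properties, under any assignment in $M$ to the remaining variables.
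\begin{enumerate}[\quad(1)]
\item $\lambda x.t$ is safe and has a value, and $(\lambda x.t)a\equiv t[a/x]$ for all $a\in M$.
\item $r$ is safe and has a value $h$, and $ha\equiv t[h/f,a/x]$ for all $a\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms $\mb ka$ and $\mb sab$ are safe and have values, and $\mb kab\equiv a$. The description of the premises in clause (i), together with that clause and its inversion, gives $\mb sabc\equiv ac(bc)$. Put $\lambda x.x=\mb{skk}$, $\lambda x.u=\mb ku$ for any other atom $u$, and $\lambda x.tt'=\mb s(\lambda x.t)(\lambda x.t')$. Then (1) follows by induction on $t$. For (2), take $r=ww$ with $w=\lambda v\lambda x.(\lambda f.t)(vv)$.
\end{proof}

Write $s;t$ for $(\lambda z.t)s$, with $z$ fresh. This term is safe if $s$ fails, or if $s$ and $t$ are both safe. Case distinctions on numerals are made by $\mb dnm(\lambda z.s)(\lambda z.t)0$, so that only the selected branch is evaluated.

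\begin{definition}[Realizability]
A \emph{name} is a set of pairs $\pair{a,y}$ with $a\in M$ and $y$ a name. We call $a$ a \emph{label} of $y$. For a term $t$, let $t\fo\theta$ mean that $t$ is safe and that its value, \emph{if it has one}, realizes $\theta$. No element of $M$ realizes $\bot$, and $\neg\theta$ is $\theta\imp\bot$. The other clauses, for $a\in M$, are:
\begin{align*}
a&\fo x\in y&&\Leftrightarrow&&\exists z\,(\pair{a_0,z}\in y\land a_1\fo x=z)\\
a&\fo x=y&&\Leftrightarrow&&a_0\fo\forall z\in x\,(z\in y)\ \text{ and }\ a_1\fo\forall z\in y\,(z\in x)\\
a&\fo\theta\land\psi&&\Leftrightarrow&&a_0\fo\theta\ \text{ and }\ a_1\fo\psi\\
a&\fo\theta\lor\psi&&\Leftrightarrow&&(a_0=0\land a_1\fo\theta)\ \text{ or }\ (a_0=1\land a_1\fo\psi)\\
a&\fo\theta\imp\psi&&\Leftrightarrow&&\forall b\in M\,(b\fo\theta\imp ab\fo\psi)\\
a&\fo\forall x\in y\,\theta&&\Leftrightarrow&&\forall\pair{b,x}\in y\,(ab\fo\theta)\\
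a&\fo\exists x\in y\,\theta&&\Leftrightarrow&&\exists x\,(\pair{a_0,x}\in y\land a_1\fo\theta)\\
a&\fo\forall x\,\theta&&\Leftrightarrow&&a\fo\theta\text{ for every name }x\\
a&\fo\exists x\,\theta&&\Leftrightarrow&&a\fo\theta\text{ for some name }x.
\end{align*}
A clause mentioning $a_0$ requires $a$ to be a pair in the sense of $M$. The atomic cases are a recursion on ranks. We say that $\theta$ is \emph{realized} if $\zfm$ proves $\mb e\fo\theta$ for some closed term $\mb e$.
\end{definition}

A failing term realizes every formula. Two rules follow at once from the definitions.
\begin{itemize}
\item If $s\fo\theta\imp\psi$ and $t\fo\theta$, then $st\fo\psi$.
\item If $s$ is safe and $t[a/x]\fo\theta$ whenever $s$ has value $a$, then $(\lambda x.t)s\fo\theta$.
\end{itemize}
By the second rule, when we describe a realizer as a succession of safe computations, we may assume at each step that the earlier ones have returned values. We use this throughout. Note also that the two clauses for unbounded quantifiers hold for terms as well as for elements.

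\begin{theorem}\label{sound}
Every theorem of $\izf$ is realized.
\end{theorem}
\begin{proof}
The argument is that of \cite{M84,R06b}, with the two rules above in place of ordinary evaluation.

\textbf{Logic}. The usual $\lambda$-terms realize the axioms of intuitionistic predicate logic. Any element realizes $\bot\imp\theta$. Take $h$ with $hb\equiv\mb pb(\mb phh)$ and put $\ir=\mb phh$. Induction on $x$ gives $\ir\fo x=x$. Symmetry is realized by $\mb{i_s}=\lambda a.\mb pa_1a_0$. For transitivity take $\mb t$ with
\[ \mb tab\equiv\mb p\,(\lambda c.m(a_0c)b_0)\,(\lambda c.m(b_1c)a_1),\qquad m=\lambda ug.(\lambda v.\mb pv_0(\mb tu_1v_1))(gu_0). \]
If $a\fo x=y$ and $b\fo y=z$, then $\mb tab\fo x=z$, by induction on $y$. Substitution of equals in $\in$ follows, and then substitution in any formula by induction on the formula. Substitution and $\ir$ show that the bounded quantifiers are equivalent to their unabbreviated forms.

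\textbf{Extensionality}. Use $\lambda a.\mb p(\lambda c.a_0(\mb pc\ir))(\lambda c.a_1(\mb pc\ir))$.

\textbf{Pairing and union}. Use the names $\{\pair{0,x},\pair{0,y}\}$ and $\bigcup\{u\colon\exists c\,\pair{c,u}\in x\}$. An element with label $b$ is realized to be a member by $\mb pb\ir$.

\textbf{Set induction}. Take $\mb e$ with $\mb ea\equiv a(\lambda c.\mb ea)$. If $a$ realizes that $\theta$ is progressive, then $\mb ea\fo\theta(x)$ by induction on $x$.

\textbf{Infinity}. Let $\dot n=\{\pair{\bar m,\dot m}\colon m<n\}$ and $\dot\omega=\{\pair{\bar n,\dot n}\colon n\in\omega\}$. From $\bar n$, using $\mb d$, one computes a realizer of $\dot k=\dot n\cup\{\dot n\}$ for $k=n+1$. So it is realized that $\dot\omega$ contains $\emptyset$, is closed under successor, and contains only $\emptyset$ and successors of its elements. By set induction, $\dot\omega$ names $\omega$.

\textbf{Separation}. Let $y=\{\pair{\mb pcb,u}\colon\pair{c,u}\in x,\ b\in M,\ b\fo\theta(u)\}$. Then $\lambda e.\mb p(\mb pe_0\ir)e_1$ realizes $\forall u\in y\,(u\in x\land\theta(u))$, and $\lambda cb.\mb p(\mb pcb)\ir$ realizes $\forall u\in x\,(\theta(u)\imp u\in y)$.

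\textbf{Collection}. Let $a\fo\forall u\in x\,\exists v\,\theta(u,v)$. For each $\pair{c,u}\in x$ choose $v$ with $ac\fo\theta(u,v)$, and let $y$ consist of the resulting pairs $\pair{0,v}$. Then $\lambda c.\mb p0(ac)\fo\forall u\in x\,\exists v\in y\,\theta(u,v)$.

\textbf{Powerset}. Let $N=\{u\colon\exists c\,\pair{c,u}\in x\}$ and $y=\{\pair{0,z'}\colon z'\subseteq M\times N\}$. Suppose $a\fo\forall w\in z\,(w\in x)$, and put $z'=\{\pair{b,u}\in M\times N\colon b\fo u\in z\}$. The identity realizes $z'\subseteq z$. If $\pair{c,w}\in z$ and $ac$ has value $v$, then $v_1\fo w=u$ for some $u\in N$, and so $\mb p(\mb pc(\mb{i_s}v_1))v_1\fo w\in z'$. Thus from $a$ we compute a realizer of $z=z'$, and hence one of $z\in y$.
\end{proof}

Consequently, anything that follows in $\izf$ from realized statements about names is realized. As usual, $\{\pair{0,\{\pair{0,x}\}},\pair{1,\{\pair{0,x},\pair{1,y}\}}\}$ is realized to be the ordered pair of $x$ and $y$. We denote this name by $\pair{x,y}_M$, and similarly for tuples.

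\section{Realizing dependent choice and the presentation axiom}

In ordinary realizability one builds bases from names that cannot be realized to be equal. Here an equation between very different names may have a realizer, because that realizer may fail somewhere deep inside. We need a way to make such a failure occur at once. For an ordinal $\alpha$, let $\hat\alpha=\{\pair{0,\hat\beta}\colon\beta<\alpha\}$.

\begin{lemma}[Testing equality]\label{test}
There is a closed term $\mb{test}$ such that, if $\alpha,\beta$ are infinite ordinals and $a\fo\hat\alpha=\hat\beta$, then $\mb{test}\,a$ is safe and has a value only if $\alpha=\beta$.
\end{lemma}
\begin{proof}
By recursion, take $\mb{it}$ with
\[ \mb{it}\,a\,\bar0\equiv a,\qquad\mb{it}\,a\,\overline{k+1}\equiv\mb{it}\,(a_00)_1\,\bar k . \]
Let $a\fo\hat\alpha=\hat\beta$, where for the moment $\alpha,\beta$ are arbitrary ordinals. If $\gamma<\alpha$, then $a_00\fo\hat\gamma\in\hat\beta$. So $(a_00)_1$ is safe, and its value, if any, realizes $\hat\gamma=\hat\delta$ for some $\delta<\beta$. This has two consequences.
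\begin{enumerate}[\quad(1)]
\item If $k\leq\alpha$ is finite, then $\mb{it}\,a\,\bar k$ is safe. Use induction on $k$, taking $\gamma=k$ in the step from $k$ to $k+1$.
\item If $\beta<\alpha$, then $\mb{it}\,a\,\bar k$ has no value for some $k$. Use induction on $\beta$, taking $\gamma=\beta$. Either $(a_00)_1$ has no value and $k=1$ works, or the induction hypothesis applies to its value.
\end{enumerate}
Now let $\alpha,\beta$ be infinite and put $t(a)=\mb{lam}\,\omega\,(\lambda k.\mb{it}\,a\,k)$. The elements of $\omega$ in $M$ are the numerals, so $t(a)$ is safe by (1). If it has a value, then so does every $\mb{it}\,a\,\bar k$, by the inversion of clause (ii). In that case $\alpha\leq\beta$ by (2). Let $\mb{test}=\lambda a.(t(a);t(\mb{i_s}a))$.
\end{proof}

\begin{definition}
A family $(\ell_j,x_j)_{j\in J}$ of labels and names is \emph{separated} by a closed term $\mb q$ if, whenever $a\fo x_i=x_j$, the term $\mb q\ell_i\ell_ja$ is safe and has a value only if $i=j$.
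\end{definition}

By Lemma \ref{test}, a single term separates all families $(\ell_\alpha,\hat\alpha)_{\alpha\in J}$ in which $J$ is a set of infinite ordinals. The family $(\bar n,\dot n)_{n\in\omega}$ is separated too. If $n=m$, let $\mb q\bar n\bar ma$ return $0$. If $n>m$, compute $v=a_0\bar m$ and continue with $\mb q\bar mv_0v_1$. If $n<m$, swap the arguments using $\mb{i_s}$. In the second case $v_0=\bar k$ and $v_1\fo\dot m=\dot k$ for some $k<m$. Induction on $\min(n,m)$ therefore shows that the computation fails whenever $n\neq m$.

\begin{lemma}\label{base}
Let $(\ell_j,x_j)_{j\in J}$ be separated by $\mb q$, let $(y_j)_{j\in J}$ be any names, and put
\[ P=\{\pair{\ell_j,x_j}\colon j\in J\},\qquad f=\{\pair{\ell_j,\pair{x_j,y_j}_M}\colon j\in J\}. \]
Then ``$f$ is a function with domain $P$'' and ``$P$ is a base'' are realized by closed terms depending only on $\mb q$.
\end{lemma}
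\begin{proof}
The common labels show that $f$ is a relation with domain $P$. For single-valuedness, given $\ell_i,\ell_j$ and $a\fo x_i=x_j$, we have $(\mb q\ell_i\ell_ja;\ir)\fo y_i=y_j$.

Next suppose $a\fo\forall x\in P\,\exists y\,(\pair{x,y}\in R)$. By choice, select names $y_j$ with $a\ell_j\fo\pair{x_j,y_j}\in R$, and form the corresponding $f$. A realizer of $f\subseteq R$ is computed from $a$, and the first part applies.
\end{proof}

\begin{theorem}\label{pax}
$\pax$ and all instances of $\rdc$ are realized.
\end{theorem}
\begin{proof}
\textbf{Presentation}. Enumerate a given name as $y=\{\pair{\ell_\alpha,y_\alpha}\colon\alpha\in J\}$, where $J$ is a set of infinite ordinals. Apply Lemma \ref{base} with $x_\alpha=\hat\alpha$. Since $f$ and $y$ carry the same labels, a fixed term realizes that $f$ maps the base $P$ onto $y$.

\textbf{Dependent choice}. Suppose $a\fo\psi(y_0)$ and $b\fo\forall x\,(\psi(x)\imp\exists y\,(\psi(y)\land\theta(x,y)))$. From $a,b$ compute $r$ with $r\bar0\equiv a$ and $r\,\overline{n+1}\equiv(b(r\bar n))_0$. By dependent choice in $\zfc$, select names $y_1,y_2,\dots$ such that
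\[ b(r\bar n)\fo\psi(y_{n+1})\land\theta(y_n,y_{n+1}). \]
This is possible because $r\bar n\fo\psi(y_n)$ at each stage. Lemma \ref{base}, applied to $(\bar n,\dot n)_{n\in\omega}$, gives a name for the function $n\mapsto y_n$. Realizers of its required properties are computed from $r$ and $\lambda n.(b(rn))_1$.
\end{proof}

\section{Realizing choice for dependent types}\label{sec types}

Choose distinct infinite ordinals $\alpha_a$ for $a\in M$, and write $a^*=\hat\alpha_a$. Define
\[ U=\{\pair{a,a^*}\colon a\in M\},\qquad R^\sharp=\{\pair{0,\pair{a_1^*,\dots,a_k^*}_M}\colon[R(a_1,\dots,a_k)]\}. \]
We write $R^\sharp(\vec x)$ for membership in $R^\sharp$. If $[R(\vec a)]$, a fixed closed term realizes $R^\sharp(\vec a^{\,*})$. Conversely, a realizer of $R^\sharp(\vec a^{\,*})$ yields realizers of $a_i^*=b_i^*$ for some $\vec b$ with $[R(\vec b)]$. Applying $\mb{test}$ to each of them gives a safe computation which has a value only if $[R(\vec a)]$. We call this \emph{testing} the realizer. Realizers of $a^*=b^*$ are tested in the same way.

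Inside the realizability universe, put $\El(X)=\{x\in U\colon x\in^\sharp X\}$ for $X\in U$.

\begin{lemma}\label{principles}
The following statements are realized.
\begin{enumerate}[\quad(a)]
\item The $\sharp$-version of every valid coherent sentence whose conclusion is atomic or $\bot$. Here the variables range over $U$, and equality is read as equality.
\item For each basic operation $G$, the relation $(G(\vec x)=y)^\sharp$ defines a function $G^\sharp$ into $U$ on the tuples from $U$ satisfying $(G(\vec x)\text{ is defined})^\sharp$. Likewise each constant $c$ determines an element $c^\sharp\in U$.
\item $\El(X)$ is a base for every $X\in U$.
\item Induction along $\lhd^\sharp$ holds on $U$.
\item There is a bijection $\nu\colon\omega\to\El(\omega^\sharp)$ preserving zero and successor.
\item Let $\mb{chk}_R$ be basic. Suppose that $X,\vec p\in U$, $g\colon\El(X)\to U$, and $R^\sharp(x,g(x),\vec p)$ for all $x\in\El(X)$. Then there is $f\in U$ such that
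\[ \bigl(f\text{ is a function with domain }X\text{ and }\forall x\in X\,R(x,f(x),\vec p)\bigr)^\sharp \]
and $f[x]=g(x)$ for all $x\in\El(X)$. Here $f[x]$ denotes the $\sharp$-version of evaluation.
\end{enumerate}
\end{lemma}
\begin{proof}
A realizer of a universal statement over $U$ receives the label $a$ of each element $a^*$.

(a) Test the hypotheses. If all the tests return, the conclusion holds in $M$, and we output its fixed realizer.

(b) Test the hypothesis. If the test returns, the combinator of $G$ applied to the labels is safe and has a value, which is the label of the required element. Uniqueness follows from (a). For a constant, use its own label.

(c) By testing, $\El(X^*)$ is realized to be equal to $\{\pair{a,a^*}\colon[a\in X]\}$. Apply Lemma \ref{base}.

(d) Let $a$ realize that $Y\subseteq U$ is progressive. Define $h$ by recursion so that $hx\equiv ax(\lambda yb.(t;hy))$, where $t$ tests the realizer $b$ of $y^*\lhd^\sharp x^*$. Induction along $\lhd^M$ gives $hx\fo x^*\in Y$.

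(e) Use the name $\{\pair{\bar n,\pair{\dot n,\bar n^*}_M}\colon n\in\omega\}$. It is a function by Lemma \ref{base}, and injective by testing. It is surjective because, after testing $a^*\in^\sharp\omega^*$, we know that the label $a$ is a numeral. It preserves zero and successor by the definition of the numerals.

(f) We are given labels $X,\vec p$ and a realizer of the hypotheses. From these we compute $c,c'\in M$ with the following property whenever $[x\in X]$: the term $cx$ is safe, and if it has value $y$, then $[R(x,y,\vec p)]$ and $c'x\fo g(x^*)=y^*$. Namely, $cx$ computes a label $y$ for $g(x^*)$, tests the accompanying realizer of $R^\sharp$, and returns $y$. Put
\[ t=\mb{lam}\,X\,\bigl(\lambda x.(\mb{chk}_R\,x\,(cx)\,\vec p\,;\,cx)\bigr). \]
The body of the abstraction is safe whenever $[x\in X]$. So $t$ is safe.

Now $\izf$ proves the following for all $X,\vec p,c,f\in A$. If $t$ has value $f$ in $A$, then $f$ is a function with domain $X$, and $cx\simeq f(x)$ and $R(x,f(x),\vec p)$ for all $x\in X$. The hypothesis that $t$ has value $f$ unfolds into an existentially quantified conjunction of atomic formulae. Hence this fact passes to $M$ through valid coherent sentences: if $t$ has value $f$ in $M$, then
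\[ [f\text{ is a function with domain }X\text{ and }\forall x\in X\,R(x,f(x),\vec p)], \]
and whenever $[x\in X]$, the term $cx$ has a value $y$ with $[f(x)=y]$. We output the label $f$. The first required property has its fixed realizer. For the second, test $x^*\in^\sharp X^*$ and use $cx$ and $c'x$.
\end{proof}

We include among the basic operations the checks of three formulae $R(x,y,\vec p)$, namely $x=x$, $y\in F(x)$, and $f_0(x)=f_1(x)$.

\begin{lemma}\label{preserve}
$\izf$ proves the following from finitely many instances of (a)--(f). Let $X,F\in U$ satisfy $(F\text{ is a function with domain }X)^\sharp$, and put $E(x)=\El(F[x])$ for $x\in\El(X)$. Then there are bijections
\[ \El(G^\sharp(X,F))\cong G(\El(X),E)\qquad\text{for }G=\Pi,\Sigma,\W, \]
the one for $\Pi$ being $f\mapsto(x\mapsto f[x])$. Also, $\El(\I^\sharp(x,y))\cong\I(x,y)$ for $x,y\in U$.
\end{lemma}
\begin{proof}
For $\Sigma$, the $\sharp$-versions of pairing and projection give inverse bijections by (a) and (b). Likewise, $z\in\El(\I^\sharp(x,y))$ if and only if $z=0^\sharp$ and $x=y$.

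For $\Pi$, the map is well defined by (a) and (b). It is surjective by (f), applied to the formula $y\in F(x)$, followed by (a). Suppose $f_0[x]=f_1[x]$ for all $x\in\El(X)$. Then (f), with $g$ the identity, yields $(\forall x\in X\,f_0(x)=f_1(x))^\sharp$. Hence $f_0=f_1$ by (a). Taking constant families, we see in particular that $\El$ preserves function spaces.

For $\W$, let $w=\W^\sharp(X,F)$. By (a) and (b), the elements of $\El(w)$ are exactly the $\sharp$-pairs of some $x\in\El(X)$ and some element of the $\sharp$-function space from $F[x]$ to $w$. The previous paragraph thus gives a bijection
\[ \sup\colon\{\pair{x,g}\colon x\in\El(X),\ g\colon E(x)\to\El(w)\}\to\El(w), \]
and $g(y)\lhd^\sharp\sup(x,g)$ for $y\in E(x)$ by (a). Define $h\colon\W(\El(X),E)\to\El(w)$ recursively by $h(\pair{x,f})=\sup(x,h\circ f)$. It is injective by induction on its argument. It is then surjective by (d).
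\end{proof}

\begin{theorem}\label{full sound}
Every theorem of $\izf^+$ is realized.
\end{theorem}
\begin{proof}
By Theorems \ref{sound} and \ref{pax}, it remains to derive $\pswi\hy\ac$ in $\izf$ from (a)--(f). Call a set \emph{coded} if it is in bijection with $\El(X)$ for some $X\in U$. Coded sets are bases by (c). So it suffices to show that they are closed under the clauses generating the $\pswi$-sets.

The set $\omega$ is coded by (e), and identity sets are covered by Lemma \ref{preserve}. Consider a family of coded sets $Y_x$ over a coded index set, which we may take to be $\El(X)$. By (c), choose for each $x$ an element $g(x)\in U$ and a bijection $Y_x\cong\El(g(x))$. By (f), $g(x)=F[x]$ for a suitable $F\in U$. Lemma \ref{preserve} now shows that the $\Pi$, $\Sigma$ and $\W$ of the family are coded. Finally, each $n\in\omega$ is in bijection with $\sum_{m\in\omega}\I(\max(m+1,n),n)$.
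\end{proof}

\section{Conservativity}\label{sec cons}

\begin{theorem}\label{types}
Let $\vp$ be a formula of finite type arithmetic whose only free variables are set parameters $\vec S$. If $\izf^+$ proves $\forall\vec S\subseteq\omega\,\vp$, then $\izf$ proves that $\ty\vp$ is inhabited for all $\vec S\subseteq\omega$.
\end{theorem}
\begin{proof}
We complete the list begun in Section \ref{sec pca}. Add $+$, $\cdot$, and the sets $F_\sigma$ for the types in $\vp$ and their subtypes. For each subformula $\psi(\vec x)$, add the operation $T_\psi\colon\vec x\mapsto\ty{\psi(\vec x)}$. If $\psi$ is compound, add the operation sending $\vec x$ to the family of which $\ty{\psi(\vec x)}$ is the product or sum. (These are constants if $\vec x$ is empty.) Lastly, add the check of the formula $R(u)$ given by $u\in\ty\vp$.

Argue in $\izf^+$ from (a)--(f). By Lemma \ref{preserve}, $\nu$ extends to bijections $\nu\colon F_\sigma\to\El(F_\sigma^\sharp)$ which commute with application. By (a) and induction, it also commutes with $+$ and $\cdot$. Let $S_i'=\{n\in\omega\colon\nu(n)\in^\sharp S_i^\sharp\}$. For each subformula $\psi$ we have
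\[ \psi(\vec x,\vec S')\ \biimp\ \El(T_\psi^\sharp(\nu\vec x))\text{ is inhabited}. \]
For atomic $\psi$ this follows from (a) and (b). For $\land$ and $\exists$ use the $\Sigma$ case of Lemma \ref{preserve}. For $\imp$ and $\forall$ use the $\Pi$ case, noting that by (c) a product over $\El(X)$ is inhabited exactly when all its factors are. By hypothesis $\vp(\vec S')$ holds. Hence $\exists u\in U\,R^\sharp(u)$.

By Theorem \ref{full sound} and Lemma \ref{principles}, a closed term $\mb e$ realizes this last statement. Let $t$ be the closed term that evaluates $\mb e$ to $v$, tests $v_1$, and then computes $\mb{chk}_Rv_0$. If the test returns, then $[R(v_0)]$, and the check is legal. So $\zfm$ proves that $t$ is safe.

Let $c$ be the value of $\lambda z.t$ in $A$. Its counterpart is the value of $\lambda z.t$ in $M$, so $\zfm$ proves that $(c,0)$ is safe. By Theorem \ref{transfer}, $\izf$ proves that $t$ has a value in $A$. In particular the final check converges, and its argument is an element of $\ty\vp$.
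\end{proof}

\begin{corollary}\label{exact}
A sentence $\vp$ of finite type arithmetic is provable in $\izf^+$ if and only if $\izf$ proves that $\ty\vp$ is inhabited.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{types}. For the other, note that $F_\sigma$ and $\ty\psi$ are $\Pi\Sigma\I$-sets when $\psi$ has no set parameters. In $\izf^+$ they are bases. Induction on $\psi$ then shows that $\psi$ holds exactly when $\ty\psi$ is inhabited.
\end{proof}

\begin{theorem}\label{main}
$\izf+\rdc+\pax+\pswi\hy\ac+\rea$ is conservative over $\izf$ for $\Pi^1_1$ sentences, and in particular for all arithmetic sentences.
\end{theorem}
\begin{proof}
Suppose this theory proves $\forall\vec S\subseteq\omega\,\vp$, with $\vp$ arithmetic. By Lemma \ref{rea} and Theorem \ref{types}, $\izf$ proves that $\ty\vp$ is inhabited for all $\vec S$. What remains is the forcing argument of Goodman and Beeson \cite{Go78,B79}. We work in $\izf$.

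List the existential subformulae of $\vp$ as $\exists m\,\psi_i(\vec n,m)$. Assume first that each has a Skolem function on $\{\vec n\colon\exists m\,\psi_i(\vec n,m)\}$. A simultaneous induction on subformulae $\psi$ shows two things: if $\ty{\psi(\vec n)}$ is inhabited then $\psi(\vec n)$; and there is a function $j_\psi$ on $\{\vec n\colon\psi(\vec n)\}$ with $j_\psi(\vec n)\in\ty{\psi(\vec n)}$. For $\psi\imp\chi$, the first claim uses $j_\psi$, and $j_{\psi\imp\chi}(\vec n)$ sends every element of $\ty{\psi(\vec n)}$ to $j_\chi(\vec n)$. For an existential formula, $j$ uses the Skolem function. The other cases are immediate. So $\izf$ proves that $\vp$ holds whenever these Skolem functions exist.

Now let $\vec S$ be arbitrary. Let $\mathbb P$ be the set of finite partial functions $p$ from tuples $(i,\vec n)$ to $\omega$ such that $\psi_i(\vec n,p(i,\vec n))$ holds throughout the domain, ordered by reverse inclusion. For downward closed $Y\subseteq\mathbb P$, put
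\[ \overline Y=\{p\colon\forall q\leq p\,\exists r\leq q\,(r\in Y)\}. \]
The sets with $\overline Y=Y$ form a complete Heyting algebra $H$. The map sending a proposition $\theta$ to $\{p\in\mathbb P\colon\theta\}$ takes values in $H$ and commutes with the connectives and the number quantifiers. Interpret $\vec S$ in $V^H$ through this map. Then every arithmetic formula $\theta$ has value $\{p\in\mathbb P\colon\theta\}$.

Give $h_i(\vec n)=m$ the value $\overline{\{p\colon p(i,\vec n)=m\}}$. These values are disjoint for distinct $m$ and lie below the value of $\psi_i(\vec n,m)$. If $\exists m\,\psi_i(\vec n,m)$, then any condition is either defined at $(i,\vec n)$ or can be extended to it, and we can decide which. So the $h_i$ are Skolem functions in $V^H$. It follows that $\vp$ has value $1$. Since $\mathbb P$ is inhabited, $\vp$ holds.
\end{proof}

\begin{remark}
Assuming $\izf$ is consistent, Theorem \ref{main} does not extend to sentences $\forall S\,(\vp\imp\exists S'\,\psi)$ with $\vp,\psi$ arithmetic. Countable choice for numbers has this form and is not provable in $\izf$ (see, e.g., \cite{CR12}).
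\end{remark}

\section{The $\Pi\Sigma$ presentation axiom}

We now show that $\pax$ and $\pswi\hy\ac$ cannot be merged into $\pswi\hy\pax$ in Theorem \ref{main}. Let $\mathbb N_\infty$ be the set of nonincreasing binary sequences. Let $\underline n$ be the one with exactly $n$ ones, and let $\infty$ be constantly $1$. The weak limited principle of omniscience, $\wlpo$, says that $\alpha=\infty\lor\alpha\neq\infty$ for all $\alpha\in\mathbb N_\infty$. The case $X=\omega$ of the next lemma is well known (cf.\ \cite{E15}).

\begin{lemma}[$\izf+\neg\wlpo$]\label{constant}
Let $X$ be a $\pswi$-set, $x\in X$ and $g\colon\mathbb N_\infty\to X$. If $g(\underline n)=x$ for all $n$, then $g$ is constant with value $x$.
\end{lemma}
\begin{proof}
We use induction on the generation of $X$. First let $X\subseteq\omega$, which covers the base cases and the identity sets. If $g(\alpha)\neq x$, then $\alpha$ differs from every $\underline n$, and so $\alpha=\infty$. In that case the decidable statement $g(\beta)\neq x$ is equivalent to $\beta=\infty$ for every $\beta$, which gives $\wlpo$. Hence $g(\alpha)=x$.

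For a product, apply the induction hypothesis to each coordinate. For a sum, the first component of $g$ is constant by the induction hypothesis. The second then lies in one fixed summand, and is constant too. For $\W(X',F)$, use a side induction on $x=\pair{a,f}$. The root of $g(\alpha)$ is constantly $a$. For each $b\in F(a)$, the subtree of $g(\alpha)$ at $b$ is then constantly $f(b)$.
\end{proof}

\begin{theorem}\label{negative}
Let $\mathcal C$ be any of $\Pi\Sigma$, $\Pi\Sigma\I$, $\Pi\Sigma\W$, $\pswi$. Then $\izf+\mathcal C\hy\pax$ proves $\neg\neg\wlpo$. Consequently, if $\izf$ is consistent, $\izf+\mathcal C\hy\pax$ is not conservative over it for arithmetic sentences.
\end{theorem}
\begin{proof}
Assume $\mathcal C\hy\pax$ and $\neg\wlpo$. Take $X\in\mathcal C$ and a surjection $\pi\colon X\to\mathcal P(\{0\})$. Say that $g\colon Z\to X$ \emph{codes} the set $\{z\in Z\colon0\in\pi(g(z))\}$. If $Z\in\mathcal C$, then $Z$ is a base, so every subset of $Z$ has a code. Define sets in $\mathcal C$ by
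\[ B_0=1,\qquad Y_n=(B_n\times X)\to X,\qquad B_{n+1}=B_n\times Y_n,\qquad Y=\textstyle\prod_nY_n. \]
For $y\in Y$, let $y|n\in B_n$ be the tuple of its first $n$ values. Let $K(y,x)$ say that, for every $n$, the pair $\pair{y|n,x}$ belongs to the set coded by $y(n)$. Take a code $f\colon Y\to X$ of
\[ P=\{y\in Y\colon\neg\exists x\in X\,(K(y,x)\land0\in\pi(x))\}. \]
By countable choice there is $y\in Y$ such that each $y(n)$ codes $\{\pair{z|n,f(z)}\colon z\in Y\}$.

We claim that $K(y,x)$ holds if and only if $x=f(y)$. Clearly $K(y,f(y))$. Conversely, assume $K(y,x)$, and choose $z_n\in Y$ with $z_n|n=y|n$ and $f(z_n)=x$. For $\alpha\in\mathbb N_\infty$, define $w_\alpha\in Y$ by
\[ w_\alpha(k)=\begin{cases}y(k)&\text{if }\alpha(k)=1,\\ z_n(k)&\text{if }\alpha=\underline n\text{ with }n\leq k.\end{cases} \]
Then $w_{\underline n}=z_n$ and $w_\infty=y$. Lemma \ref{constant}, applied to $\alpha\mapsto f(w_\alpha)$, gives $f(y)=x$.

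By the claim, $y\in P$ if and only if $0\notin\pi(f(y))$, that is, if and only if $y\notin P$. This contradiction proves $\neg\neg\wlpo$.

With $T$ denoting Kleene's predicate, $\izf+\mathcal C\hy\pax$ therefore proves
\[ \neg\neg\forall e\,(\forall n\,\neg T(e,e,n)\lor\neg\forall n\,\neg T(e,e,n)). \]
This sentence is refuted by Church's thesis $\mathsf{CT}_0$, which is consistent relative to $\izf$ by realizability over Kleene's first algebra \cite{M84}.
\end{proof}

\section{Conclusions}

Theorems \ref{main} and \ref{negative} decide arithmetic conservativity over $\izf$ for $\rdc$, $\pax$, $\rea$ and all the principles $\mathcal C\hy\ac$ and $\mathcal C\hy\pax$. One may assume that every dependent type is a base and that every set is an image of a base. One cannot assume in addition that dependent types suffice to cover all sets. The proof shows that covering $\mathcal P(\{0\})$ is already too much.

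Our interpretation needs no choice in the background theory, but it passes through a Boolean-valued model and is not self-validating in the sense of \cite{FR21}. It relies on powerset and full separation, so it says nothing new about $\czf$. It also relies on collection, and we do not know whether Theorem \ref{main} holds with replacement in its place. Large set axioms beyond $\rea$ have not been considered here.

\end{document}
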